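\documentclass[10pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprob}{Problem}
\newtheorem*{introconj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\fix}{fix}

\title{Girth of Random Cayley Graphs of\\ Symmetric Groups and Their Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_k$ be the Cayley graph of a finite group $G$ with respect to $k$ independent, uniform elements. Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag stated that, for $G=S_n$ and fixed $k$, its girth is at least of order $\sqrt{n\log n}$. Their proof has a gap, and the bound recovered by Eberhard is $n^{1/3}$. We prove their statement in the stronger form $\sqrt n\,\log n$. When $\log k\ge n^{1/2+\delta}$, we obtain the optimal order, $\log_k|G|$. We also give a tail bound for the number of fixed points of an arbitrary word in random permutations. It is sharp up to the constant in the exponent, for words of length up to $n^{1-\delta}$.

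For the Sylow $p$-subgroup $G$ of $S_{p^d}$, the same authors placed the girth between $\log\log|G|$ and a power of $\log|G|$. We show that it is at least a power of $\log|G|$. More generally, for any iterated wreath product of non-trivial transitive groups, both the girth and the length of the shortest law are at least exponential in the number of factors.

All statements about girth hold with high probability.
\end{abstract}

{\small
\noindent\emph{Keywords:} girth, random Cayley graphs, word maps, random permutations, wreath products

\noindent\emph{MSC 2020 subject classifications:} 05C25, 05C80; 20B30, 20D15, 20P05; 60B15}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Results}

\subsection{Motivation, Brief Overview of Results and Notation}

\subsubsection{Motivating Problems of Gamburd et al}

Draw $Z_1,\dots,Z_k$ independently and uniformly from a finite group $G$, and let $G_k$ be the resulting undirected Cayley graph. Its \emph{girth} is the length of the shortest non-trivial relation amongst the $Z_i$. Counting the words in a ball gives the Moore bound,
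\begin{equation}\label{eq:moore}
\girth(G_k)\le 2\lceil\log_{2k-1}|G|\rceil.
\end{equation}
Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{GHSSV} showed that this is typically the right order for simple groups of Lie type of bounded rank. The same is expected of the symmetric group; see \cite{Eb,GHSSV}.

\begin{introconj}
If $G=S_n$, then $\girth(G_k)\asymp\log_k|G|$ with high probability.
\end{introconj}

A lower bound of the square root of this quantity appears as a theorem in \cite{GHSSV}. Eberhard \cite{Eb} observed that the proof is flawed, and proved a lower bound of order $n^{1/3}$ instead. This reopened the following problem.

\begin{introprob}\label{prob:sym}
For $G=S_n$ and fixed $k\ge2$, is $\girth(G_k)\ge\frac12(\log_{2k-1}|G|)^{1/2}$ with high probability?
\end{introprob}

The third family studied in \cite{GHSSV} consists of the Sylow $p$-subgroups of $S_{p^d}$. There, the girth is shown to lie between $\log\log|G|$ and $(\log|G|)^\alpha$, up to constants, for some $\alpha<1$.

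\begin{introprob}\label{prob:sylow}
For these $p$-groups, does the girth grow like a power of $\log|G|$?
\end{introprob}

\subsubsection{Brief Overview of Results}

\begin{quote}
We answer both problems affirmatively. In Problem~\ref{prob:sym}, we exceed the requested bound by a factor of order $\sqrt{\log n}$. We prove the conjecture when $\log k\ge n^{1/2+\delta}$, but not for fixed $k$.
\end{quote}

Our method has features in common with the one by which Hermon and Olesker-Taylor \cite{HOT} prove cutoff on random Cayley graphs of Abelian groups. We explain the connection in \S\ref{sec:method-history}.

\subsubsection{Notation and Terminology}

An event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$ as $|G|\to\infty$. We write $f\ll g$ for $f=o(g)$, $f\lesssim g$ for $f=O(g)$ and $f\asymp g$ for $f\lesssim g\lesssim f$. Logarithms are natural unless a base is shown.

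A \emph{word} is a reduced word in the letters $x_1^{\pm1},\dots,x_k^{\pm1}$. Substituting $Z_i$ for $x_i$ in $w$ gives $w(Z)\in G$. A \emph{relation} is a non-empty word with $w(Z)=\id$; a shortest relation is cyclically reduced. A \emph{law} of $G$ is a word which is a relation for every choice of $Z$.

\subsection{Statements of Main Results}

\subsubsection{Girth for Symmetric and Alternating Groups}

\begin{introthm}\label{thm:fixed}
For every $k\ge2$, there is a constant $c>0$ such that, for $G\in\{S_n,A_n\}$,
\[
\girth(G_k)\ge c\sqrt n\,\log n\quad\text{whp}.
\]
\end{introthm}

\begin{rmk}
Since $\log|G|\asymp n\log n$, this solves Problem~\ref{prob:sym} with any constant in place of $\frac12$.
\end{rmk}

For large degrees, we determine the order of the girth.

\begin{introthm}\label{thm:large}
Fix $\delta\in(0,\frac12)$. Let $G\in\{S_n,A_n\}$, and suppose that $n^{1/2+\delta}\le\log k\ll\log|G|$. Then, $\girth(G_k)\asymp\log_k|G|$ whp, with implicit constants depending only on $\delta$.
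\end{introthm}

\subsubsection{Fixed Points of a Word}

The next result concerns a single word, and is not asymptotic. Write $\fix(g)$ for the number of fixed points of a permutation $g$.

\begin{introthm}\label{thm:fix}
Let $n\ge6$ and $G\in\{S_n,A_n\}$. Let $w$ be a non-empty word of length at most $L$. Then, for all $m\in[1,n]$,
\[
\PP\bigl(\fix(w(Z))\ge m\bigr)\le\Bigl(\frac{128L\log(6L)}{m}\Bigr)^{\lfloor m/(32L)\rfloor}.
\]
\end{introthm}

\begin{rmk}
If $L\le n^{1-\delta}$ and $n$ is large, then this gives $\PP(w(Z)=\id)\le n^{-cn/L}$ with $c=c(\delta)>0$. Only the constant can be improved: if $L$ divides $n$, then a uniform element of $S_n$ has all its cycles of length $L$ with probability $L^{-n/L}/(n/L)!\ge n^{-n/L}$.

The theorem also shows that a word which is a relation whp must have length at least $n/(256\log n)$, for large $n$.
\end{rmk}

\subsubsection{Girth and Laws for Iterated Wreath Products}

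For $j\in[d]$, let $H_j$ be a transitive permutation group on a finite set $\Sigma_j$ with $|\Sigma_j|\ge2$. The \emph{iterated wreath product} of $H_1,\dots,H_d$ is the group of all permutations of $\Sigma_1\times\dots\times\Sigma_d$ of the form
\[
(y_1,\dots,y_d)\mapsto(y_1\sigma_\varnothing,\;y_2\sigma_{y_1},\;\dots,\;y_d\sigma_{y_1\cdots y_{d-1}}),
\quad\text{with labels}\quad\sigma_{y_1\cdots y_{j-1}}\in H_j.
\]

\begin{introthm}\label{thm:wreath}
Let $G$ be such a product of $d$ factors. Every law of $G$ has length at least $2^{d/80}$. If $d\to\infty$ and $\log k\le2^{d/100}$, then $\girth(G_k)\ge2^{d/100}$ whp.
\end{introthm}

\begin{rmk}
Taking every $H_j$ to be cyclic of order $p$ gives the Sylow $p$-subgroup of $S_{p^d}$. For fixed $p$, it has $\log|G|\asymp p^d$, so Theorem~\ref{thm:wreath} solves Problem~\ref{prob:sylow}. We have not optimised the exponents.
\end{rmk}

\subsection{Historic Overview}

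\subsubsection{Girth of Random Cayley Graphs}

Logarithmic girth is the first step in the proof by Bourgain and Gamburd \cite{BG} that random Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ are expanders. Golubev and Kamber \cite{GK} use the estimates of \cite{GHSSV} to prove cutoff for the associated walks on the projective line.

For $S_n$, Eberhard's bound \cite{Eb} rests on the estimate $\PP(w(Z)=\id)\le\exp(-cn/L^2)$ for words of length $L$. Liebeck and Shalev \cite{LS} study the directed problem, in which inverses do not appear. They also treat classical groups, as do Eberhard and Jezernik \cite{EJ}. To our knowledge, $n^{1/3}$ was the best lower bound for undirected graphs of $S_n$, and order $d$ was the best for the Sylow subgroups.

For recent work on other statistics of $G_k$, see Zhu \cite{Zhu} on cutoff and Christofides, Markstr\"om and Savvidou \cite{CMS} on the diameter.

\subsubsection{Words in Random Permutations and Laws}

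Revealing random permutations one edge at a time along a word goes back to Broder and Shamir \cite{BS}. For a fixed word, the number of fixed points is described precisely by Nica \cite{Ni} and by Puder and Parzanchevski \cite{PP}. The usual exposure argument needs $L\ll\sqrt n$, because longer paths intersect themselves. Theorem~\ref{thm:fix} goes beyond that range, and the proof of Theorem~\ref{thm:fixed} has to do so too.

Ab\'ert \cite{Ab} and Ab\'ert and Vir\'ag \cite{AV} studied laws and random elements in groups acting on rooted trees. Ab\'ert's argument bounds the length of a law below by order $d$; see also Bradford \cite{Br}.

\subsubsection{Typicality and Annealing}\label{sec:method-history}

Hermon and Olesker-Taylor \cite[\S2]{HOT} replace a question about one random graph by the annealed probability that a word in the generators equals the identity. Degenerate words would dominate this probability, so they first restrict to \emph{typical} ones. In its simplest form \cite[\S7.2]{HOT}, which follows Roichman \cite{Ro}, the calculation uses that a word in which some generator occurs exactly once is uniformly distributed. For nilpotent groups, they carry out the calculation one layer at a time \cite[\S6]{HOT}.

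Our argument is analogous, with the edges of a Schreier graph in the role of generators. A closed path is typical if it uses some edge exactly once. The difficulty with girth is that no word may be discarded. We therefore show that a degenerate closed path contains many typical closed subpaths, and anneal over those.

The proof of Theorem~\ref{thm:fixed} borrows three tools. One is strong convergence of random permutations, due to Bordenave and Collins \cite{BC}, in the effective form of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. The others are Powers' norm estimate \cite{Po} and dictionary coding, as in Ziv and Lempel \cite{ZL}.

\subsection{Additional Remarks: Precise Definition of Paths}

Let $G$ act on the right on a finite set $V$. The \emph{Schreier graph} has an edge $(v,i)$ from $v$ to $vZ_i$ for each $v\in V$ and $i\in[k]$. This edge \emph{belongs} to generator $i$.

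A word $u=u_1\cdots u_N$ and a point $v$ define a \emph{path}: $v_0:=v$ and $v_j:=v_{j-1}u_j(Z)$. Its $j$-th \emph{step} goes from $v_{j-1}$ to $v_j$ along an edge $e_j=e_j(v)$, which is traversed backwards if $u_j$ is an inverse letter. We use two facts repeatedly.
\begin{itemize}
\item[(P1)] For fixed $j$, the maps $v\mapsto v_j$ and $v\mapsto e_j(v)$ are injective.
\item[(P2)] If $e_i=e_j$ with $i\ne j$, then $v_i=v_{i'}$ for some $i'\in\{j-1,j\}\setminus\{i\}$.
\end{itemize}
To see (P2), note that $v_i=v_j$ if $u_i=u_j$. Otherwise, $u_j=u_i^{-1}$ and $v_i=v_{j-1}$; also, $j\ne i+1$, as $u$ is reduced.

An \emph{interval} is a non-empty set of consecutive steps, $I=(a,b]$. It is \emph{closed} if $v_a=v_b$. A step $j\in I$ is \emph{single} in $I$ if no other step of $I$ traverses $e_j$.

\section{Marked Loops and Fixed Points}\label{sec:loops}

In \S\ref{sec:loops}--\S\ref{sec:large}, we take $G\in\{S_n,A_n\}$ with $n\ge6$, and $V=[n]$. This section sets up the method, and is organised as follows.
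\begin{itemize}
\item \S\ref{sec:loops-def} defines marked loops and triangular sequences.
\item \S\ref{sec:loops-state} states the annealed estimate and two lemmas.
\item \S\ref{sec:loops-fix} deduces Theorem~\ref{thm:fix}.
\item \S\ref{sec:loops-proofs} gives the deferred proofs.
\end{itemize}

\subsection{Marked Loops: Methodology and Definitions}\label{sec:loops-def}

Suppose that a closed path uses some edge exactly once. The other edges then dictate both ends of that edge, which is a coincidence of probability about $1/n$. We want to collect many such coincidences, in an order which lets their probabilities be multiplied.

\begin{defn}
A \emph{marked word} $\mathsf u=(u,j)$ is a word with a distinguished step. The pair $(\mathsf u,v)$ is a \emph{marked loop} if the path of $u$ from $v$ is closed and step $j$ is single in it. We call $e_j(v)$ its \emph{marked edge}.

A \emph{catalogue} is a finite indexed family of marked words, each with a \emph{weight} $\omega(\mathsf u)\ge0$ and a real \emph{rank}. Its total weight is denoted by $\Omega$.
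\end{defn}

\begin{defn}
A sequence of marked loops from a catalogue is \emph{$M$-triangular} if the following hold.
\begin{itemize}
\item[(i)] When the loops are sorted by increasing rank, with ties left in their given order, no marked edge lies on an earlier loop.
\item[(ii)] Each generator to which a marked edge belongs has at least $M$ edges lying on none of the loops.
\end{itemize}
The catalogue is \emph{$(s,M,q)$-realised} by $Z$ if there is a probability distribution $\nu$ on its marked loops such that $\nu(\mathsf u,v)\le\omega(\mathsf u)$ for all $(\mathsf u,v)$, and $s$ independent samples from $\nu$ are $M$-triangular with probability at least $q^s$.
\end{defn}

The distribution $\nu$ may depend on $Z$, whereas the catalogue does not.

\subsection{Precise Statements}\label{sec:loops-state}

The first statement is the annealed estimate.

\begin{prop}\label{prop:anneal}
Let $M\ge3$. A catalogue of total weight $\Omega$ is $(s,M,q)$-realised with probability at most $(\Omega n/(Mq))^s$. In particular, it is $(s,\frac n2,\frac14)$-realised with probability at most $(8\Omega)^s$.
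\end{prop}

One marked loop \emph{conflicts} with a second if its marked edge lies on the second and its rank is at least that of the second.

\begin{lem}\label{lem:conflict}
Suppose that, of two independent samples from $\nu$, the first conflicts with the second with probability at most $1/(8s)$. Then, $s$ independent samples satisfy \textup{(i)} with probability at least $4^{-s}$.
\end{lem}

The last statement is deterministic. It supplies typical closed subpaths, however degenerate the original path may be.

\begin{lem}\label{lem:cluster}
Let $\varepsilon\in(0,\frac14]$. Let $w$ be non-empty and cyclically reduced, and let $v$ be fixed by $w(Z)$. Then, the path of $w^2$ from $v$ has a non-empty set $\mathcal C(v)$ of closed intervals such that, for every $I\in\mathcal C(v)$,
\[
|\mathcal C(v)|\ge\varepsilon|I|\quad\text{and}\quad\#\{j\in I\mid j\text{ is not single in }I\}<2\varepsilon|I|.
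\]
\end{lem}

\subsection{Tail Bound for Fixed Points}\label{sec:loops-fix}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Conjugation preserves the number of fixed points, so assume that $w$ is cyclically reduced. Set $s:=\lfloor m/(32L)\rfloor$; we may assume that $s\ge1$.

The catalogue has one entry for each interval $I$ of $w^2$ and each $j\in I$, namely the subword on $I$ marked at $j$. Give it rank $|I|$ and weight $8/(m|I|^2)$. There are at most $2L$ intervals of each length, so
\[
\Omega=\frac8m\sum_I\frac1{|I|}\le\frac{16L(1+\log(2L))}{m}\le\frac{16L\log(6L)}m.
\]

Suppose that $\fix(w(Z))\ge m$, and apply Lemma~\ref{lem:cluster} with $\varepsilon=\frac14$. Define $\nu$ by choosing uniformly, in turn, a fixed point $v$, an interval $I=(a,b]\in\mathcal C(v)$ and a single step $j$ of $I$. The three choices have at least $m$, $|I|/4$ and $|I|/2$ options, respectively. The resulting loop starts at $v_a$, which determines $v$ by (P1). Hence, $\nu\le\omega$.

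Now take two samples, and condition on the second. If its length is $\ell$, then it has at most $\ell$ edges. By (P1), each of these equals $e_j(v)$ for at most $2L$ pairs $(v,j)$. The first sample selects a given pair and has length at least $\ell$ with probability at most $2/(m\ell)$. The probability of a conflict is thus at most $4L/m\le1/(8s)$.

Any $s$ loops use at most $2Ls\le n/2$ edges, so (ii) holds with $M=n/2$. By Lemma~\ref{lem:conflict}, the catalogue is $(s,\frac n2,\frac14)$-realised. Proposition~\ref{prop:anneal} completes the proof.
\end{proof}

\subsection{Deferred Proofs}\label{sec:loops-proofs}

\begin{proof}[Proof of Proposition~\ref{prop:anneal}]
Fix $s$ entries of the catalogue and $s$ starting points. We claim that they form an $M$-triangular sequence of marked loops with probability at most $M^{-s}$.

Treat them in the order specified in (i), which does not depend on $Z$, revealing edges as needed. Let the current word be $u'yu''$, where $y$ is the marked letter, and let $v$ be its starting point. Follow $u'$ forwards from $v$, arriving at $z$, and follow $u''$ backwards from $v$, arriving at $z'$. Stop if the edge read by $y$ from $z$ has been revealed, or if fewer than $M$ edges of its generator remain unrevealed. Otherwise, reveal this edge, and stop unless it leads to $z'$.

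The new endpoint is conditionally uniform on the available points, of which there are at least $M$. This is also true in $A_n$, because $M\ge3$. Each round is thus passed with conditional probability at most $1/M$.

If the sequence is an $M$-triangular sequence of marked loops, then every round is passed. Indeed, the edges revealed before a marked edge are those of earlier loops and of the other steps of the current loop. This proves the claim.

Let $X$ be the sum of $\omega(\mathsf u_1)\cdots\omega(\mathsf u_s)$ over all $M$-triangular sequences of $s$ marked loops. By the claim, $\EE(X)\le(\Omega n/M)^s$. If the catalogue is realised, then $X\ge q^s$. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conflict}]
Take $2s$ samples. The expected number which conflict with another is at most $(2s)^2/(8s)=s/2$. So, with probability at least $\frac12$, some $s$ of them have no conflicts amongst themselves. There are $\binom{2s}s\le\frac124^s$ subsets of size $s$, all equally likely to have this property.
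\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
For an interval $J$, let $\rho(J):=|J|-\#\{e_j\mid j\in J\}$. This counts the steps of $J$ whose edge is traversed again later in $J$. At most $2\rho(J)$ steps are not single in $J$.

The path of $w^2$ goes twice around the same closed path, so the full interval has $\rho(J)\ge|J|/2$. Let $J$ be a shortest interval with $\rho(J)\ge\varepsilon|J|$. For each step $i$ counted by $\rho(J)$, (P2) gives a closed interval $(i,i']\subsetneq J$. Let $\mathcal C(v)$ contain one such interval for each $i$. Then, $|\mathcal C(v)|\ge\varepsilon|J|$. Every $I\in\mathcal C(v)$ is shorter than $J$, and so has $\rho(I)<\varepsilon|I|$.
\end{proof}

\section{Girth: Fixed Degree}\label{sec:fixed}

We now prove Theorem~\ref{thm:fixed}. Throughout this section, $k$ is fixed and $n$ is large. Implicit constants may depend on $k$, but not on the constant $c$ of the theorem.

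\subsection{Outline of Proof}

Theorem~\ref{thm:fix} extracts order $n/L$ coincidences from a relation of length $L$. Set against the $e^{O(L)}$ possible words, this gives girth of order at least $\sqrt{n\log n}$. One cannot extract more in general, as $x_1^L$ shows.

However, repetitive words such as $x_1^L$ are few, so they are cheap in the union bound. The paths of a word which is not repetitive meet every large set of edges in about the expected proportion. A new loop then uses only a fraction $O(L/n)$ of the edges which are still unused. This leaves room for order $(n/L)\log n$ loops.

\subsection{Rare Steps: Definition and Precise Statements}

Let $\gamma\in(0,\frac1{30}]$ be an absolute constant, chosen in \S\ref{sec:aux}. Set $h:=\lceil n^\gamma\rceil$ and $B:=h^3$.

\begin{defn}
Cut a word $u$ into consecutive \emph{blocks} of $B$ letters, the last possibly shorter. Step $j$ is \emph{rare} if the subwords $u_{j-h}\cdots u_{j-1}$ and $u_j\cdots u_{j+h-1}$ lie in the block containing $j$, and each occurs at most $h^2$ times in that block.
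\end{defn}

Write $u_T$ for the subword of $u$ on an interval $T$. The next two lemmas are proved in \S\ref{sec:aux}.

\begin{lem}\label{lem:count}
Let $u$ range over words of length at most $n$, and $T$ over its intervals with at most $2\ell$ steps, at most $r$ of which are rare. The number of distinct words $u_T$ is at most
\[
\exp\bigl(O\bigl(r+(\ell/B+1)h^2\log n\bigr)\bigr).
\]
\end{lem}

\begin{lem}\label{lem:sampler}
Whp, the following holds for every word $u$, every set $J$ of rare steps of $u$ and every $U\subseteq[n]$. If $J$ meets at most $r$ blocks, then
\[
\Bigl(\sum_{v\in[n]}\bigl(\#\{j\in J\mid v_{j-1}\in U\}-|J||U|/n\bigr)^2\Bigr)^{1/2}\le4rBh^{-1/4}\sqrt n.
\]
\end{lem}

\subsection{Lower Bound on Girth}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Set $L:=\lfloor c\sqrt n\log n\rfloor$. Let $\theta_0$ be the largest power of $\frac12$ not exceeding $(\log n)^{-2}$. Suppose that the conclusion of Lemma~\ref{lem:sampler} holds, and that $w$ is a cyclically reduced relation of length at most $L$. Put $u:=w^2$. We show that $Z$ realises a catalogue from a short, deterministic list.

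\medskip\noindent\emph{Step 1: localisation.}
Apply Lemma~\ref{lem:cluster} with $\varepsilon=\theta_0/8$. Choose $v\in[n]$ and then $I\in\mathcal C(v)$ uniformly. Attach three parameters to $I$:
\begin{itemize}
\item the least power $\ell$ of $2$ with $|I|\le\ell$, so that $\ell\le4L$;
\item the least power $\theta$ of $2$ in $[\theta_0,1]$ such that $I$ has at most $\theta|I|$ rare steps;
\item the least multiple of $\lceil\ell/2\rceil$ in $I$, which takes at most $4L/\ell$ values.
\end{itemize}
Set
\[
\beta:=\tfrac1{100}(\ell/L)^{3/2}\theta^{1/2}.
\]
Summing two geometric series gives $\sum_{\ell,\theta}(4L/\ell)\beta<1$. Hence, some value of the three parameters has probability at least $\beta$. Condition on this value from now on. Each $v$ then has probability at most $1/(\beta n)$, and each pair $(v,I)$ has probability at most $16/(\beta n\theta_0\ell)$.

Let $T$ be the union of the intervals which remain possible. They share a step, so $T$ is an interval and is covered by two of them. It thus has at most $2\ell$ steps, at most $2\theta\ell$ of which are rare.

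The catalogue consists of all the marked subwords of $u_T$, indexed by their positions. They all have the same rank, and weight $\omega:=128/(\beta n\theta_0^2\ell^2)$. The catalogue is determined by $(\ell,\theta,u_T)$. It has at most $8\ell^3$ entries, and
\begin{equation}\label{eq:size}
\beta n/\ell=\tfrac1{100}n(\theta\ell)^{1/2}L^{-3/2}\ge n^{1/4-o(1)},\quad\text{so}\quad\Omega\le n^{-1/4+o(1)}.
\end{equation}
In both cases below, we define $\nu$ by choosing the mark $j$ uniformly from a set of at least $\theta_0\ell/8$ single steps of $I$. Thus, $\nu\le\omega$.

\medskip\noindent\emph{Step 2: the case $\theta\ell\le4\theta_0L$.}
Choose $j$ from all the single steps of $I$; there are at least $\ell/4$. A loop has at most $\ell$ edges. Each of them equals $e_j(v)$ for at most $2\ell$ pairs $(v,j)$ with $j\in T$, and each pair has probability at most $4/(\beta n\ell)$. A conflict thus has probability at most $8\ell/(\beta n)$.

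Set $s:=\lfloor\beta n/(64\ell)\rfloor$, and note that $s\ell\le n/2$. By Lemma~\ref{lem:conflict}, the catalogue is $(s,\frac n2,\frac14)$-realised.

\medskip\noindent\emph{Step 3: the case $\theta\ell>4\theta_0L$.}
Here, $\theta>\theta_0$, $\ell\ge B$ and $\beta\ge n^{-o(1)}$. By minimality of $\theta$, more than $\theta|I|/2$ steps of $I$ are rare. Fewer than $\theta|I|/4$ are not single. Choose $j$ from those which are both rare and single; there are at least $\theta\ell/8$. Each pair $(v,j)$ has probability at most
\[
p_0:=8/(\beta n\theta\ell).
\]

Let $\mu(y,z)$ be the probability that the marked step reads the letter $y$ from the point $z$. By (P1), $\mu(y,z)\le2\theta\ell p_0=16/(\beta n)$. The pairs with $\mu(y,z)<1/(4kn)$ carry mass at most $\frac12$. So, for some letter $y$,
\[
U_0:=\{z\mid\mu(y,z)\ge1/(4kn)\}\quad\text{satisfies}\quad|U_0|\ge\beta n/(64k).
\]
Identify a point $z$ with the edge read by $y$ from $z$. Set
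\[
M:=n^{1-\gamma/10},\qquad q:=n^{-\gamma/10}/(8k)\qquad\text{and}\qquad\kappa:=320k\ell/(\beta n)=o(1).
\]
We claim the following, for every $U\subseteq U_0$ with $|U|\ge M$: with probability at least $q$, a sample from $\nu$ has its marked edge in $U$ and uses at most $\kappa|U|$ edges of $U$.

Write $\sigma:=|U|/n$. Let $\mathcal A$ be the event that the marked step reads $y$ from a point of $U$; then, $\nu(\mathcal A)\ge\sigma/(4k)$. Let $J$ be the set of rare steps of $T$ with letter $y$. Define
\[
X(v):=\#\{j\in T\mid e_j(v)\in U\}\quad\text{and}\quad Y(v):=\#\{j\in J\mid v_{j-1}\in U\}.
\]
We have $X\le2\ell$, $\sum_vX(v)\le2\ell\sigma n$ and $|J|\le2\theta\ell$. Also, $J$ meets at most $4\ell/B$ blocks. Lemma~\ref{lem:sampler} and Cauchy--Schwarz give
\[
\sum_vX(v)Y(v)\le4\theta\ell^2\sigma^2n+32\ell^2h^{-1/4}n\le5\theta\ell^2\sigma^2n,
\]
since $\theta\sigma^2\ge n^{-\gamma/5-o(1)}$. Hence,
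\[
\EE_\nu\bigl(X(v)\mid\mathcal A\bigr)\le\frac{p_0\sum_vX(v)Y(v)}{\nu(\mathcal A)}\le\frac{160k\ell\sigma}\beta=\frac{\kappa|U|}2.
\]
The claim follows from Markov's inequality.

Now set $s:=\lfloor\gamma\log n/(40\kappa)\rfloor$, so that $(1-\kappa)^s|U_0|\ge n^{-\gamma/20}|U_0|\ge M$. Draw $s$ samples in turn, each time applying the claim to the set of edges of $U_0$ not yet used. With probability at least $q^s$, every marked edge is a previously unused edge of $U_0$, and at least $M$ edges of $U_0$ are unused at the end. The catalogue is therefore $(s,M,q)$-realised.

\medskip\noindent\emph{Step 4: the union bound.}
The case, and the three parameters with which the catalogue is realised, depend only on $(\ell,\theta)$. In either case, Proposition~\ref{prop:anneal} and \eqref{eq:size} show that a given catalogue is realised with probability at most $n^{-s/5}$. Also, $s\ge n^{1/5}$.

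In Step~2, $s\asymp\beta n/\ell$ and $(\theta\ell)^{1/2}\lesssim L^{1/2}/\log n$. In Step~3, $s\asymp(\beta n/\ell)\log n$ and $(\theta\ell)^{1/2}\le2L^{1/2}$. By \eqref{eq:size}, both give
\[
\frac{s\log n}{\theta\ell}\gtrsim\frac{n(\log n)^2}{L^2}\ge\frac1{c^2}.
\]
By Lemma~\ref{lem:count}, there are at most $\exp(O(\theta\ell+n^{1/10}))$ choices of $u_T$ for each $(\ell,\theta)$; here, we use $\log n/h\le\theta_0$. If $c$ is small enough, then this number is at most $n^{s/10}$. There are $O((\log n)^2)$ pairs $(\ell,\theta)$, so whp none of these catalogues is realised.
\end{proof}

\subsection{Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We encode $u_T$. First, record the length of $u$ and the endpoints of $T$. Next, consider each of the at most $2\ell/B+2$ blocks which meet $T$. At most $h$ words of length $h$ occur more than $h^2$ times in the block; list them. Choose a minimal family of their occurrences which has the same union as all their occurrences. No step lies in three members of a minimal family, so it has at most $2B/h=2h^2$ members.

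For each member, record its position, its index in the list and the letter which follows it. Record the first and last $h$ letters of the block, too. This takes $O(h^2\log n)$ bits per block, and determines the letter at every step which is not rare. Finally, list in order the at most $r$ letters of $u_T$ which are still undetermined.
\end{proof}

Let $\lambda$ be the left regular representation of the free group $F_k$. Let $\pi$ be its representation on mean-zero functions on $[n]$, given by $(\pi(g)f)(v):=f(v\,g(Z))$. We use the following weakened form of the effective strong convergence theorem for random permutations.

\begin{thm}[Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}]\label{thm:cgtv}
There are an absolute constant $C_0$ and constants $C_k$ with the following property. Let $G=S_n$. Let $\mathfrak b=\sum_gb_gg\in\mathbb R[F_k]$ be self-adjoint, supported on words of length at most $B$, with $\sum_g|b_g|\le K$. Then, for all $\eta\in(0,1)$,
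\[
\PP\bigl(\|\pi(\mathfrak b)\|>\|\lambda(\mathfrak b)\|+\eta K\bigr)\le C_k(B/\eta)^{C_0}/n.
\]
\end{thm}

We take $\gamma:=\min\{\frac1{30},\frac1{4C_0}\}$.

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
It suffices to treat $S_n$, since $A_n$ arises by conditioning on an event of probability $2^{-k}$. By (P1) and the triangle inequality, we may assume that $u$ is a single block and $r=1$. Fix $(u,J)$, and set $\mathfrak a:=\sum_{j\in J}u_1\cdots u_{j-1}\in\mathbb R[F_k]$.

We first bound $\|\lambda(\mathfrak a^*\mathfrak a)\|$. At most $4hB$ pairs $(i,j)\in J^2$ have $|i-j|<2h$. The pairs with $j-i\ge2h$ contribute the words $g=u_i\cdots u_{j-1}$, and the remaining pairs contribute their inverses.

For such a $g$, let $P_g$ be the projection of $\ell^2(F_k)$ onto the words which begin with the first $h$ letters of $g$. Define $P_{g^{-1}}$ in the same way. If $z$ does not begin with the first $h$ letters of $g^{-1}$, then fewer than $h$ letters of $g$ cancel in $gz$. Hence,
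\[
\lambda(g)=\lambda(g)P_{g^{-1}}+P_g\lambda(g)(1-P_{g^{-1}}).
\]
For unit vectors $\xi$ and $\zeta$, this gives $|\langle\lambda(g)\xi,\zeta\rangle|\le\|P_{g^{-1}}\xi\|+\|P_g\zeta\|$.

There are at most $B^2$ pairs. As the steps of $J$ are rare, any one projection arises as $P_g$ for at most $h^2B$ of them, and likewise as $P_{g^{-1}}$. Distinct projections are orthogonal. By Cauchy--Schwarz, the sum of the operators $\lambda(g)$ has norm at most $2(B^2\cdot h^2B)^{1/2}=2B^2h^{-1/2}$. Altogether,
\[
\|\lambda(\mathfrak a^*\mathfrak a)\|\le4B^2h^{-1/2}+4hB\le8B^2h^{-1/2}.
\]

Let $\Phi:=\max_U\|\pi(\mathfrak a)(\mathbf 1_U-|U|/n)\|_2^2$. This is the largest of the sums of squares in the lemma. Apply Theorem~\ref{thm:cgtv} to $\mathfrak a^*\mathfrak a$, with $K=B^2$ and $\eta=h^{-1/2}$. It shows that $\Phi\le9B^2h^{-1/2}n$ with probability at least $\frac12$.

Multiplying one $Z_i$ by a transposition alters two edges. By (P1), this affects the paths from at most $2B$ points, and so changes $\Phi$ by at most $2B^3$. Reveal the $kn$ edges one at a time and apply the Azuma--Hoeffding inequality, as in Maurey \cite{Ma}. This yields
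\[
\PP\bigl(|\Phi-\EE(\Phi)|\ge t\bigr)\le2\exp\bigl(-t^2/(8knB^6)\bigr).
\]
Take $t=\frac12B^2h^{-1/2}n$. Then, $\EE(\Phi)\le9B^2h^{-1/2}n+t$, and so $\Phi\le10B^2h^{-1/2}n$ except with probability at most $2\exp(-n/(32kh^7))$. There are at most $(4k)^{B+1}$ pairs $(u,J)$, and $h^{10}\ll n$. A union bound completes the proof.
\end{proof}

\section{Girth: Large Degree}\label{sec:large}

\subsection{Outline of Proof}

When $k$ is large, the main cost in the union bound is naming the generators which occur in the relation. A relation with many generators has some which occur seldom, and marking only these reduces the number of conflicts. The two effects turn out to balance. As the words are now much shorter than $\sqrt n$, one closed interval from each path suffices.

\subsection{Lower Bound on Girth}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The upper bound is \eqref{eq:moore}. For the lower bound, set
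\[
L:=\lfloor\delta n\log n/(512\log k)\rfloor\le n^{1/2-\delta}\log n.
\]
Suppose that $w$ is a relation of length at most $L$. The \emph{multiplicity} of a generator is the number of times that it or its inverse occurs in $w$.

For each $v$, choose a shortest closed interval $I(v)$ in the path of $w$ from $v$. By (P2), all its steps are single. For a power $t\le L$ of $2$, say that an interval has \emph{class $t$} if the least multiplicity of a generator occurring in it lies in $[t,2t)$. Let $n_t$ count the $v$ for which $I(v)$ has class $t$, and let $k_t$ count the generators of multiplicity at least $t$.

We have $\sum_tn_t=n$ and $\sum_ttk_t\le2L$, and there are at most $2\log n$ values of $t$. Hence, some $t$ satisfies
\begin{equation}\label{eq:class}
n_t\ge\frac{ntk_t}{4L}+\frac n{4\log n}.
\end{equation}
Fix this $t$; note that $k_t\ge1$. Call a step \emph{eligible} if its generator has multiplicity in $[t,2t)$.

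The catalogue consists of the subwords on intervals of class $t$, marked at an eligible step. An entry with $r$ eligible steps has rank $r$ and weight $4\log n/(nr)$. Thus, $\Omega\le4L^2\log n/n\le\frac18n^{-\delta}$ for large $n$. Define $\nu$ by choosing uniformly a point $v$ with $I(v)$ of class $t$, and then an eligible step $j$ of $I(v)$. By \eqref{eq:class}, $\nu\le\omega$.

Take two samples, and condition on the second having rank $r$. Only $r$ of its edges can be marked by the first. Each of these equals $e_j(v)$ for fewer than $2t$ pairs $(v,j)$. The first sample selects a given pair and has rank at least $r$ with probability at most $1/(n_tr)$. So, a conflict has probability at most $2t/n_t\le8L/(nk_t)$.

Set $s:=\lfloor nk_t/(64L)\rfloor$. Any $s$ loops use at most $2ts\le n/2$ edges of each marked generator, because $tk_t\le L$. By Lemma~\ref{lem:conflict}, the catalogue is $(s,\frac n2,\frac14)$-realised. By Proposition~\ref{prop:anneal}, this has probability at most $n^{-\delta s}\le k^{-4k_t}$ for a given catalogue.

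The catalogue is determined by $t$ and the string obtained from $w$ by blanking out the generators of multiplicity less than $t$. There are at most $k^i(2L+1)^L$ such strings with $k_t=i$. The probability that $w$ exists is therefore at most
\[
L(2L+1)^L\sum_{i\ge1}k^{-3i}=o(1),
\]
since $L\log(2L+1)\ll\log k$.
\end{proof}

\section{Iterated Wreath Products: Girth and Laws}\label{sec:wreath}

\subsection{Precise Statement}

Let $G$ be the iterated wreath product of $H_1,\dots,H_d$. It acts on each level $V_j:=\Sigma_1\times\dots\times\Sigma_j$; let $\Gamma_j$ be the Schreier graph of this action. The labels of a uniform element of $G$ are independent and uniform. Thus, $\Gamma_{j+1}$ is the lift of $\Gamma_j$ obtained by attaching an independent, uniform element of $H_{j+1}$ to each edge.

\begin{prop}\label{prop:open}
Let $w$ be a word of length at most $L$, and let $0\le i\le d$. Condition on $\Gamma_i$, and fix $v\in V_i$. Choose an independent, uniform point of $V_d$ above $v$. The path of $w$ from this point visits some point twice with probability at most $L^{33}(3/4)^{d-i}$.
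\end{prop}

\subsection{Outline of Proof}

We expose one level at a time. A closed interval with a single step opens at the next level with probability at least $\frac12$. Call a closed interval with no single step \emph{stuck}. Stuck intervals may stay closed, but we can charge them to shorter closed intervals. For a path and a real $\ell>0$, let $R(\ell)$ be the number of closed intervals of length at most $\ell$.

\begin{lem}\label{lem:stuck}
Every path has at most $14R(0.9\ell)$ stuck intervals of length at most $\ell$.
\end{lem}

The proof is deferred to the end of the section.

\subsection{Lower Bounds on Girth and Laws}

\begin{proof}[Proof of Theorem~\ref{thm:wreath} Given Proposition~\ref{prop:open}]
If $w$ is a law of length $L$, then taking $i=0$ gives $L^{33}(3/4)^d\ge1$. Hence, $L\ge2^{d/80}$.

Now set $L:=\lfloor2^{d/100}\rfloor$ and $i:=\lceil d/10\rceil$. For large $d$, we have $L^{33}(3/4)^{d-i}\le\frac12$. Fix a non-empty word $w$ of length at most $L$, and condition on $\Gamma_i$. By (P1), each path of $w$ in $\Gamma_i$ shares a point with at most $(L+1)^2$ such paths, including itself. We can thus select at least $2^i/(L+1)^2\ge2^{0.08d-2}$ disjoint paths.

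Lift each of them to $\Gamma_d$, from independent, uniform starting points. The lifts depend on disjoint sets of labels, and so are independent. Each is closed with probability at most $\frac12$. Hence,
\[
\log_2\PP\bigl(w(Z)=\id\bigr)\le-2^{0.08d-2}.
\]
There are at most $(2k)^{L+1}$ words, and $\log_2((2k)^{L+1})\le2^{0.02d+3}$. Now take a union bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $R_j$ be the function $R$ for the projection of the path to $\Gamma_j$. Condition on $\Gamma_j$ and this projection. An interval which is not closed at level $j$ is not closed at level $j+1$.

Consider a closed interval with a single step. The product of the labels along it is uniform on $H_{j+1}$, because one label occurs exactly once. The new coordinate at the start of the path is uniform and independent of the labels. Hence, so is the new coordinate at the start of the interval. By transitivity, the interval stays closed with probability $1/|\Sigma_{j+1}|\le\frac12$.

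Combining this with Lemma~\ref{lem:stuck} gives
\[
\EE\bigl(R_{j+1}(\ell)\bigr)\le\tfrac12\EE\bigl(R_j(\ell)\bigr)+7\,\EE\bigl(R_j(0.9\ell)\bigr).
\]
For all $\ell>0$, we have $R_i(\ell)\le L\lfloor\ell\rfloor\le L\ell^{32}$. Since $7\cdot0.9^{32}<\frac14$, induction yields
\[
\EE\bigl(R_j(\ell)\bigr)\le L\ell^{32}(3/4)^{j-i}.
\]
Take $j=d$ and $\ell=L$, and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stuck}]
Write $R:=R(0.9\ell)$. At most $R$ stuck intervals have length at most $0.9\ell$. It remains to count the stuck intervals $(a,b]$ with $0.9\ell<b-a\le\ell$. Let $D(a)$ be the number of times $a'\ne a$ with $|a'-a|\le0.1\ell$ and $v_{a'}=v_a$. Then, $\sum_aD(a)\le2R$.

Suppose first that $D(a)\ge\max\{D(b),1\}$. For a given $a$, all possible values of $b$ are within $0.1\ell$ of each other, and the path is at $v_a$ at each of them. So, there are at most $1+D(b)\le2D(a)$ of them. This case accounts for at most $4R$ intervals. The same bound holds for the case $D(b)\ge\max\{D(a),1\}$, by symmetry.

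In the remaining case, $D(a)=D(b)=0$, and $a$ determines $b$. Call a time \emph{crowded} if the path is at the same point at some other time within $0.9\ell$ of it. There are at most $2R$ crowded times.

Since $(a,b]$ is stuck, $b-a\ge2$. By (P2), the point visited at any time strictly between $a$ and $b$ is visited at another time in $[a,b]$. So, every time in $[a,b]$ at distance at least $(b-a)/10$ from both ends is crowded. The number of these is
\[
b-a+1-2\lceil(b-a)/10\rceil\ge(b-a)/2\ge0.45\ell.
\]
A given time lies strictly inside at most $\ell$ of the intervals, as they have distinct left ends. Hence, there are at most $2R/0.45\le5R$ of them. The total is at most $(1+4+4+5)R$.
\end{proof}

\section{Concluding Remarks and Open Questions}

\subsection{Limits of the Method}

The following is a heuristic only. After order $(n/L)\log n$ random loops of length $L$, every edge should have been used. Sampling further loops then yields no new coincidences. We therefore do not expect this method to improve Theorem~\ref{thm:fixed} by a power of $n$.

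\subsection{Open Questions}

\subsubsection*{1: Beyond the Square Root}

For fixed $k$, Theorem~\ref{thm:fixed} is a factor of order $\sqrt n$ short of the conjectured girth.

\begin{ques}
For $G=S_n$ and $k=2$, is there a $\delta>0$ such that $\girth(G_k)\ge n^{1/2+\delta}$ whp?
\end{ques}

\subsubsection*{2: The Exponent for Sylow Subgroups}

Theorem~\ref{thm:wreath} and the law $x_1^{p^d}$ show that $\log\girth(G_k)\asymp d$ whp, for fixed $p$ and $k$. They do not identify the constant.

\begin{ques}
For the Sylow $p$-subgroup of $S_{p^d}$, does $d^{-1}\log\girth(G_k)$ converge in probability? If so, what is the limit?
\end{ques}

\end{document}
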